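\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FFF}{\mathscr F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\sgn}{sgn}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\begin{document}

\title[Reciprocity via summation by parts]{Dehn--Sommerville and Ehrhart--Macdonald via summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a lattice polytope and let $\varphi$ be a homogeneous polynomial. Beck, Gunnells, and Materov combined the sums of $\varphi$ over the lattice points of the dilated faces of $P$ into a polynomial $G_\varphi(q,y)$. They deduced a functional equation for it from weighted Ehrhart--Macdonald reciprocity and Stanley's duality theorem for Eulerian posets. We give a short proof, for all lattice polytopes, that assumes neither result. It consists of a summation by parts and an induction on dimension, and uses no triangulations, generating functions, or Euler characteristics. The same device proves their Euler--Maclaurin formula for $G_\varphi$, for simple $P$, without Brion's formula.
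\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Fix a lattice $M$ in an $n$-dimensional real vector space $V$, an $n$-dimensional polytope $P\subset V$ whose vertices belong to $M$, and a homogeneous polynomial $\varphi\colon V\to\CC$ of degree $d$. Write $\FFF$ for the set of nonempty faces of $P$, including $P$ itself, and $F^\circ$ for the relative interior of a face $F$. For an integer $q>0$, put
\[
D_{\varphi,F}(q):=\sum_{m\in M\cap qF}\varphi(m),
\qquad
D^\circ_{\varphi,F}(q):=\sum_{m\in M\cap qF^\circ}\varphi(m).
\]
Three classical results form the background to this paper.
\begin{itemize}
\item \emph{Ehrhart--Macdonald reciprocity.} The function $D_{\varphi,F}$ is a polynomial, and its value at $-q$ is $\pm D^\circ_{\varphi,F}(q)$. See Ehrhart and Macdonald \cite{ehrhart,macdonald} for $\varphi=1$, and Brion--Vergne \cite{bv1} for polynomial weights.
\item \emph{The Dehn--Sommerville relations.} The $h$-polynomial of a simple polytope is palindromic. Stanley extended this to all polytopes by means of his $g$-polynomials \cite[\S3.14]{stanley}.
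\item \emph{Euler--Maclaurin summation.} For simple $P$, one can recover $D_{\varphi,P}$ by differentiating the integral of $\varphi$ with respect to the positions of the facets \cite{kp,bv1}.
\end{itemize}
Beck--Gunnells--Materov \cite{bgm} brought these together in two theorems. We prove both theorems without assuming any of the three results.

\subsection{}
Let $\tilde g_F$ be the $g$-polynomial of the face dual to $F$ in the polar polytope of $P$ (see \ref{ss:g}). It equals $1$ when $P$ is simple. Following \cite{bgm}, set
\[
G_\varphi(q,y):=(y+1)^d\sum_{F\in\FFF}(y+1)^{\dim F}(-y)^{\codim F}\,D_{\varphi,F}(q)\,\tilde g_F(-\tfrac1y).
\]
The main theorem is the following \cite[Theorems 1.3 and 2.6]{bgm}.

\begin{thm}\label{thm:recip}
For every lattice polytope $P$, simple or not, $G_\varphi$ is a polynomial and
\[
G_\varphi(q,y)=(-y)^{n+d}\,G_\varphi(-q,\tfrac1y).
\]
\end{thm}

\subsection{}
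The second theorem \cite[Theorem 1.5]{bgm} concerns simple polytopes. Let $N\subset V^*$ be the lattice dual to $M$. Each facet $F$ has a primitive inward normal $u_F\in N$, and $P$ is cut out by inequalities $\ip{x}{u_F}+\lambda_F\ge0$ with $\lambda_F\in\ZZ$. For a real vector $h=(h_F)$ indexed by the facets, put
\[
\Delta(h):=\{x\in V\mid \ip{x}{u_F}+h_F\ge0\text{ for all facets }F\},
\]
so that $\Delta(q\lambda)=qP$. We normalize $dx$ so that $M$ has covolume $1$.

\begin{thm}\label{thm:todd}
If $P$ is simple, then
\[
G_\varphi(q,y)=\Td_y(P,\partial/\partial h)\Bigl(\int_{\Delta(q(y+1)\lambda+h)}\varphi(x)\,dx\Bigr)\Bigr|_{h=0},
\]
where $\Td_y(P,\partial/\partial h)$ is the operator of Definition \ref{def:todd}.
\end{thm}

For $q(y+1)>0$ and small $h$ the integral is a polynomial in $q$, $y$, and $h$ (see \ref{ss:integral}). For other values it stands for this polynomial.

\subsection{}
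Both proofs rest on the fact that every polynomial is a difference. Given a polynomial $\psi$ on a real vector space and a vector $w\ne0$, there is a polynomial $\Psi$ with
\begin{equation}\label{eq:diff}
\psi(z)=\Psi(z)-\Psi(z+w).
\end{equation}
Indeed, take $w$ as the first basis vector. Then $z_1^{j+1}-(z_1+1)^{j+1}$ has degree exactly $j$, so these differences span the polynomials in $z_1$.

By \eqref{eq:diff}, a sum over a slightly displaced polytope telescopes into sums over its facets. This happens in the same way for positive, zero, and negative $q$, so polynomiality, the constant term, and reciprocity are obtained at once. The required property of the $g$-polynomials then needs no separate proof: it is the case $q=0$ of Theorem~\ref{thm:recip} in lower dimension.

The whole proof of Theorem \ref{thm:recip} is in Section \ref{s:recip}. From the theory of polytopes it uses only the basic properties of faces, facet inequalities, and polarity. Sections \ref{s:todd} and \ref{s:proof} treat Theorem \ref{thm:todd}. Section \ref{s:earlier} compares the arguments with earlier ones and records which ideas are borrowed, and Section \ref{s:examples} gives examples.

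\section{The Reciprocity Theorem}\label{s:recip}

\subsection{}\label{ss:g}
We first recall Stanley's polynomials. The empty polytope has dimension $-1$ and $g_\varnothing=1$. For a polytope $K$ of dimension $k\ge0$, put
\[
f_K(x):=\sum_{\varnothing\le R<K}g_R(x)\,(x-1)^{k-1-\dim R},
\]
where $R$ runs over the faces other than $K$. Then $g_K(x)$ is the sum of the terms of degree at most $k/2$ in $(1-x)f_K(x)$. Both polynomials depend only on the face poset of $K$.

Form the polar polytope of $P$ with respect to a rational interior point. It is a rational polytope. Polarity gives an inclusion-reversing bijection $F\mapsto F^*$ from $\FFF$ to its proper faces, the empty face included, and $\dim F^*=\codim F-1$. By definition $\tilde g_F=g_{F^*}$. Since $\deg\tilde g_F\le\codim F$, no negative powers of $y$ occur in $G_\varphi$.

\subsection{}
To treat all dilates together we work in $V\times\RR$, whose last coordinate we call the \emph{height}. For $F\in\FFF$, let $C_F$ be the cone generated by $F\times\{1\}$ and let $W_F$ be its linear span. Let $\Lambda_F=W_F\cap(M\times\ZZ)$, and let $\Lambda_F(q)$ be the set of points of $\Lambda_F$ of height $q$.

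If $\dim F\ge1$, then $C_F$ is cut out in $W_F$ by inequalities $\ell_E\ge0$, one for each facet $E$ of $F$. Here $\ell_E$ is a linear form with kernel $W_E$ that takes integer values on $\Lambda_F$. If $F$ is a vertex, the single defining form is the height. In terms of indicator functions, define
\[
\chi_F:=\one_{C_F}+(-1)^{\dim F}\,\one_{-C_F}.
\]

Call $p\in W_F$ \emph{generic} if $\ell(p)\notin\QQ$ for every nonzero linear form $\ell$ on $W_F$ that is rational on $\Lambda_F$. The generic points form the complement of countably many affine hyperplanes, so they are dense. They remain generic under translation by $\Lambda_F$.

\begin{lem}\label{lem:parts}
Let $p\in W_F$ be generic and let $\psi$ be a polynomial on $W_F$. Then the finite sum
\[
L(q):=\sum_{\mu\in\Lambda_F(q)}\chi_F(p+\mu)\,\psi(\mu)
\]
is given by a single polynomial in $q$ for all $q\in\ZZ$.
\end{lem}

\begin{proof}
We use induction on $\dim F$. If $F$ is a vertex $v$, then $\chi_F=1$ on the line $W_F$ away from the origin, and $L(q)=\psi(qv,q)$.

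If $\dim F\ge1$, choose a nonzero $w\in\Lambda_F(0)$ and take $\Psi$ as in \eqref{eq:diff}. Summation by parts gives
\begin{equation}\label{eq:parts}
L(q)=\sum_{\mu\in\Lambda_F(q)}\bigl(\chi_F(p+\mu)-\chi_F(p+\mu-w)\bigr)\Psi(\mu).
\end{equation}
For each facet $E$ of $F$ with $\ell_E(w)\ne0$, put
\[
\varepsilon_E=\sgn\ell_E(w),\qquad t_E(z)=\ell_E(z)/\ell_E(w),\qquad \pi_E(z)=z-t_E(z)\,w.
\]
The projection $\pi_E\colon W_F\to W_E$ is rational and surjective, so it sends generic points of $W_F$ to generic points of $W_E$. We claim that for generic $z\in W_F$,
\begin{equation}\label{eq:jump}
\chi_F(z)-\chi_F(z-w)=\sum_{E\,:\;0<t_E(z)<1}\varepsilon_E\,\chi_E(\pi_E(z)).
\end{equation}

To see this, travel along the segment from $z-w$ to $z$. No facet form vanishes at either endpoint. Hence the hyperplanes $W_E$ that we meet are exactly those in the sum, and we meet $W_E$ at $\pi_E(z)$. This point is generic in $W_E$, so no other facet form vanishes there. As we pass it, $\one_{C_F}$ jumps by $\varepsilon_E$ if the point lies in $C_E$, and $\one_{-C_F}$ jumps by $-\varepsilon_E$ if it lies in $-C_E$. There are no other jumps. Since $\dim E=\dim F-1$, this proves \eqref{eq:jump}.

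Now substitute \eqref{eq:jump} into \eqref{eq:parts} and fix $E$. The condition $0<t_E(p+\mu)<1$ restricts the integer $\ell_E(\mu)$ to a finite set. Thus its solutions $\mu\in\Lambda_F$ form finitely many cosets $\mu_0+\Lambda_E$, which do not depend on $q$. A vertex of $E$ gives a point of $\Lambda_E$ of height $1$, so we may take each $\mu_0$ of height $0$. The coset $\mu_0+\Lambda_E$ then contributes
\[
\varepsilon_E\sum_{\nu\in\Lambda_E(q)}\chi_E\bigl(\pi_E(p+\mu_0)+\nu\bigr)\,\Psi(\mu_0+\nu)
\]
to $L(q)$, and this is a polynomial in $q$ by induction.
\end{proof}

\begin{lem}\label{lem:ehr}
The function $D_{\varphi,F}$ is a polynomial with constant term $\varphi(0)$, and for integers $q>0$,
\[
D_{\varphi,F}(-q)=(-1)^{d+\dim F}D^\circ_{\varphi,F}(q).
\]
\end{lem}

\begin{proof}
In Lemma \ref{lem:parts} take $\psi(m,q)=\varphi(m)$. Take $p$ generic in $C_F^\circ$ and so small that $0<\ell(p)<1$ for each form $\ell$ defining $C_F$. For $\mu\in\Lambda_F$ the numbers $\ell(\mu)$ are integers, so
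\[
p+\mu\in C_F\iff\mu\in C_F,
\qquad
p+\mu\in-C_F\iff\mu\in-C_F^\circ.
\]
Therefore $L(0)=\varphi(0)$, and for $q>0$ we have $L(q)=D_{\varphi,F}(q)$ and
\[
L(-q)=(-1)^{\dim F}\sum_{m\in M\cap qF^\circ}\varphi(-m)=(-1)^{d+\dim F}D^\circ_{\varphi,F}(q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recip}]
By Lemma \ref{lem:ehr}, $G_\varphi$ is a polynomial, and so is
\[
H(q,x):=\sum_{F\in\FFF}(x-1)^{\dim F}\,\tilde g_F(x)\,D_{\varphi,F}(q).
\]
Since $G_\varphi(q,-\frac1x)=x^{-n-d}(x-1)^dH(q,x)$, the theorem is equivalent to
\begin{equation}\label{eq:H}
H(q,x)=(-1)^dx^nH(-q,\tfrac1x).
\end{equation}
We use induction on $n$, so assume \eqref{eq:H} for all lattice polytopes of dimension less than $n$.

Let $E\in\FFF$ be a face other than $P$. Then $K=E^*$ is a rational polytope of dimension $k=\codim E-1$, with $0\le k<n$. Take the polar of $K$ within its affine span, with respect to a rational point of $K^\circ$, and dilate it to a lattice polytope $P'$. The polar of $P'$ has the same face poset as $K$. For $P'$ and the weight $1$, every $D_{1,F}(0)$ equals $1$, so the sum $H(0,x)$ is term by term the sum defining $f_K(x)$. The induction hypothesis at $q=0$ therefore says that
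\[
f_K(x)=x^kf_K(\tfrac1x).
\]
Hence the coefficients of $x^j$ and $x^{k+1-j}$ in $(1-x)f_K(x)$ are negatives of each other, which means that
\[
(1-x)f_K(x)=g_K(x)-x^{k+1}g_K(\tfrac1x).
\]
The proper faces of $K$ are the $F^*$ with $F\supsetneq E$. Writing out $f_K$, we obtain
\begin{equation}\label{eq:local}
\sum_{F\supseteq E}(x-1)^{\dim F-\dim E}\,\tilde g_F(x)=x^{\codim E}\,\tilde g_E(\tfrac1x).
\end{equation}
For $E=P$ this identity reads $1=1$, so it holds for all $E\in\FFF$. In particular, no hypothesis is needed when $n=0$.

Finally, let $q>0$ be an integer and split each face into the relative interiors of its faces. By \eqref{eq:local} and Lemma \ref{lem:ehr},
\begin{align*}
H(q,x)&=\sum_{E\in\FFF}D^\circ_{\varphi,E}(q)\sum_{F\supseteq E}(x-1)^{\dim F}\,\tilde g_F(x)\\
&=(-1)^d\sum_{E\in\FFF}D_{\varphi,E}(-q)\,(1-x)^{\dim E}x^{\codim E}\,\tilde g_E(\tfrac1x)\\
&=(-1)^dx^nH(-q,\tfrac1x).
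\end{align*}
Both sides are polynomials in $q$, so \eqref{eq:H} holds for all $q$, including $q=0$. This completes the induction.
\end{proof}

\section{The Todd Operator Formula}\label{s:todd}

\subsection{}
From here through Section \ref{s:proof}, $P$ is simple and the letter $F$ denotes a facet. We recall the operator of \cite{bgm}.

For a vertex $v$, the $n$ vectors $u_F$ with $F\ni v$ form a basis of $V^*$ and generate the normal cone $\sigma_v$. They also generate a sublattice $U_v\subset N$, of finite index $\Ind\sigma_v$. The set
\[
\Gamma_v:=N\cap\Bigl\{\sum_{F\ni v}\xi_Fu_F\Bigm|0\le\xi_F<1\Bigr\}
\]
contains one representative of each class in $N/U_v$. Put $\Gamma:=\bigcup_v\Gamma_v$.

For $\gamma\in\Gamma_v$, let $\xi_F(\gamma)$ be the coefficients above, with $\xi_F(\gamma)=0$ for $F\not\ni v$. These numbers do not depend on the choice of $v$, because the simplicial cones $\sigma_v$ meet along common faces. Set $a_F(\gamma):=\exp(2\pi i\,\xi_F(\gamma))$. Thus for $\gamma\in\Gamma$,
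\begin{equation}\label{eq:support}
\gamma\in\Gamma_v\iff a_F(\gamma)=1\text{ for all }F\not\ni v.
\end{equation}

\begin{defn}\label{def:todd}
For $a\in\CC$, let $T(a,t)$ be the power series in $t$ of $t/(1-ae^{-t})$. Its constant term is $1$ if $a=1$ and $0$ otherwise. With $\partial_F=\partial/\partial h_F$, put
\[
\Td_y(P,\partial/\partial h):=\sum_{\gamma\in\Gamma}\prod_F\Bigl(T\bigl(a_F(\gamma),(y+1)\partial_F\bigr)-y\,\partial_F\Bigr).
\]
\end{defn}

\subsection{}\label{ss:integral}
As $P$ is simple, $\lambda$ lies in an open convex cone $\Omega$ of vectors $h$ for which $\Delta(h)$ has the same normal fan as $P$. The vertex $v(h)$ of $\Delta(h)$ corresponding to $v$ is determined by
\begin{equation}\label{eq:vertex}
\ip{v(h)}{u_F}=-h_F\qquad(F\ni v),
\end{equation}
so it is linear in $h$.

For any polynomial $\psi$ on $V$, the integral $\int_{\Delta(h)}\psi\,dx$ agrees on $\Omega$ with a polynomial $I_\psi(h)$. To see this, subdivide $\Delta(h)$ barycentrically, using the average of the vertices of each face. Each simplex has vertices linear in $h$ and keeps its orientation on $\Omega$, so pulling back to a standard simplex gives a polynomial. By scaling, $I_\varphi$ is homogeneous of degree $n+d$.

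\section{Proof of Theorem \ref{thm:todd}}\label{s:proof}

We compare the sum and the integral by taking differences in the variables $h_F$. For an integer vector $h$ and any polynomial $\psi$ on $V$, put $c_\gamma(h):=\prod_Fa_F(\gamma)^{-h_F}$ and
\[
A_\psi(h):=\sum_{m\in M\cap\Delta(h)}\psi(m),
\qquad
B_\psi(h):=\sum_{\gamma\in\Gamma}c_\gamma(h)\Bigl(\prod_FT(a_F(\gamma),\partial_F)\Bigr)I_\psi(h).
\]
By \eqref{eq:vertex},
\begin{equation}\label{eq:char}
c_\gamma(h)=\exp\bigl(2\pi i\ip{v(h)}{\gamma}\bigr)\qquad(\gamma\in\Gamma_v).
\end{equation}

Let $e_F$ be the coordinate vectors and let $\nabla_Ff(h)=f(h)-f(h-e_F)$. For a set $S$ of facets, write $\nabla_S=\prod_{F\in S}\nabla_F$ and $\partial_S=\prod_{F\in S}\partial_F$. Let $\Delta_S(h)$ be the possibly empty face of $\Delta(h)$ on which $\ip{x}{u_F}+h_F=0$ for all $F\in S$. For $\delta>0$, let $\Delta_S^\delta(h)$ be the part of $\Delta(h)$ on which $\ip{x}{u_F}+h_F<\delta$ for all $F\in S$.

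The indicator function of $\Delta(h)$ is a product with one factor for each $h_F$. Taking differences with step $1$ and with step $\delta$ gives, for $h\in\Omega$,
\begin{equation}\label{eq:dA}
\nabla_SA_\psi(h)=\sum_{m\in M\cap\Delta_S(h)}\psi(m),
\qquad
\partial_SI_\psi(h)=\lim_{\delta\to0^+}\delta^{-|S|}\int_{\Delta_S^\delta(h)}\psi\,dx,
\end{equation}
where $h$ is integral in the first formula. For a polynomial $f$, Taylor's formula gives $\nabla_F(c_\gamma f)=c_\gamma\,(1-a_F(\gamma)e^{-\partial_F})f$. Thus $\nabla_F$ clears the denominator of $T$:
\begin{equation}\label{eq:dB}
\nabla_SB_\psi(h)=\sum_{\gamma\in\Gamma}c_\gamma(h)\Bigl(\prod_{F\notin S}T(a_F(\gamma),\partial_F)\Bigr)\partial_SI_\psi(h).
\end{equation}

\begin{lem}\label{lem:AB}
For every set $S$ of facets, polynomial $\psi$, and integer vector $b$, the functions $\nabla_SA_\psi$ and $\nabla_SB_\psi$ agree at $h=q\lambda+b$ for all sufficiently large integers $q$.
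\end{lem}

\begin{proof}
Note that $h\in\Omega$ for large $q$. We use descending induction on $|S|$, with three cases according to the face $E=\Delta_S(\lambda)$ of $P$.

\emph{$E$ is empty.} For each $h\in\Omega$ the set $\Delta_S(h)$ is empty, and by compactness so is $\Delta_S^\delta(h)$ for small $\delta$. Both functions vanish by \eqref{eq:dA} and \eqref{eq:dB}.

\emph{$E$ is a vertex $v$.} Then $S$ consists of the $n$ facets through $v$. For small $\delta$, the set $\Delta_S^\delta(h)$ is a parallelepiped at $v(h)$ of volume $\delta^n/\Ind\sigma_v$. Hence $\partial_SI_\psi(h)=\psi(v(h))/\Ind\sigma_v$. This polynomial does not involve the $h_F$ with $F\notin S$, so each $T$ in \eqref{eq:dB} acts through its constant term. By \eqref{eq:support} and \eqref{eq:char},
\[
\nabla_SB_\psi(h)=\psi(v(h))\cdot\frac1{\Ind\sigma_v}\sum_{\gamma\in\Gamma_v}\exp\bigl(2\pi i\ip{v(h)}{\gamma}\bigr).
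\]
The second factor is the average of a character of $N/U_v$. It equals $1$ if $v(h)\in M$ and $0$ otherwise, so the right side is $\nabla_SA_\psi(h)$.

\emph{$E$ has positive dimension.} Choose a nonzero $w\in M$ parallel to $E$, and put $\bar w=(\ip{w}{u_F})_F$. Then
\[
\Delta(h-\bar w)=\Delta(h)+w,
\qquad
c_\gamma(h-\bar w)=c_\gamma(h)\,e^{2\pi i\ip{w}{\gamma}}=c_\gamma(h).
\]
So in both $A$ and $B$, replacing $h$ by $h-\bar w$ has the same effect as replacing the weight $\Psi(x)$ by $\Psi(x+w)$. Take $\Psi$ as in \eqref{eq:diff} and put $Z=\nabla_S(A_\Psi-B_\Psi)$. Then
\[
\nabla_S(A_\psi-B_\psi)(h)=Z(h)-Z(h-\bar w).
\]
The integer vector $\bar w$ has $\bar w_F=0$ for $F\in S$. The right side therefore telescopes into finitely many terms $\pm\nabla_FZ(q\lambda+b')$, with $F\notin S$ and $b'$ independent of $q$. Each term vanishes for large $q$, by the induction hypothesis for $S\cup\{F\}$.
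\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:todd}]
Let $y>-1$, put $s=y/(y+1)$, and let $q$ be a large integer. Apply $\sum_S(-s)^{|S|}\nabla_S$ to $A_\varphi$ and $B_\varphi$ at $h=q\lambda$. The results agree by Lemma \ref{lem:AB}.

Since $P$ is simple, each $E\in\FFF$ equals $\Delta_S(\lambda)$ for exactly one $S$, and $|S|=\codim E$. Also $c_\gamma(q\lambda)=1$ by \eqref{eq:char}, as $v(q\lambda)=qv\in M$. Thus \eqref{eq:dA} and \eqref{eq:dB} give
\[
\sum_{E\in\FFF}(-s)^{\codim E}D_{\varphi,E}(q)
=\sum_{\gamma\in\Gamma}\Bigl(\prod_F\bigl(T(a_F(\gamma),\partial_F)-s\,\partial_F\bigr)I_\varphi\Bigr)(q\lambda).
\]
Multiply by $(y+1)^{n+d}$. The left side becomes $G_\varphi(q,y)$. By homogeneity,
\[
I_\varphi\bigl(q(y+1)\lambda+h\bigr)=(y+1)^{n+d}\,I_\varphi\Bigl(q\lambda+\frac h{y+1}\Bigr),
\]
so by the chain rule the right side becomes
\[
\Td_y(P,\partial/\partial h)\,I_\varphi\bigl(q(y+1)\lambda+h\bigr)\Bigr|_{h=0}.
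\]
This expression is a polynomial in $q$ and $y$, and so is $G_\varphi$ by Lemma~\ref{lem:ehr}. They agree for all $y>-1$ and all large integers $q$, hence identically.
\end{proof}

\section{Relation to Earlier Proofs}\label{s:earlier}

\subsection{}
The proof of Theorem \ref{thm:recip} in \cite{bgm} quotes two results. One is the statement of Lemma \ref{lem:ehr}, taken from Brion--Vergne \cite{bv1,bv2}. The other is the symmetry of $f_K$ \cite[Theorem 3.14.9]{stanley}, which depends on Euler's relation for all intervals of the face lattice. The passage from this symmetry to \eqref{eq:local} and the final regrouping by open faces are the same here as in \cite{bgm}, where the former is credited to Stanley.

Maxim--Sch\"urmann \cite{ms1,ms2} reproved and generalized the theorem using mixed Hodge modules. They also noted that its value at $q=0$ recovers Stanley's symmetry for the polar polytope. The idea of reading relations among face numbers from constant terms of Ehrhart polynomials is much older; see \cite{macdonald} and \cite[Chapter 5]{ccd}. What we add is that this consequence can serve as the induction hypothesis, so that neither Euler's relation nor Stanley's theorem is an input. This yields the symmetry only for rational polytopes, which is all that Theorem \ref{thm:recip} requires.

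\subsection{}
The shortest earlier route to Lemma \ref{lem:ehr} known to us is through Beck--Sottile \cite{bs}. One triangulates the cone, shifts it off the lattice, and proves reciprocity for the rational generating function of each simplicial piece. One must then introduce the weight and pass from rational functions back to polynomials. The small shift in Lemma~\ref{lem:ehr} is their device, and Lemma \ref{lem:parts} replaces all the other steps.

The use of a single counting function on all of $\ZZ$ appears in Sam \cite{sam}, who treats simplices first and then applies M\"obius inversion to a triangulation. The closest induction is that of Sam--Woods \cite{sw}, which also uses finite calculus, but works with pyramids, quasi-polynomials, and inclusion--exclusion. Our summation by parts is a discrete counterpart of the iterated Stokes formula that Diaz--Le--Robins \cite{dlr} apply to Fourier transforms of polytopes. The induction in Lemma~\ref{lem:parts} is short because its class of sums, with arbitrary polynomial weight and arbitrary generic shift, is preserved on passing to facets.

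\subsection{}
In \cite{bgm}, Theorem \ref{thm:todd} is derived from Brion's vertex formulas for exponential sums and integrals, in the form given in \cite{bv1}. Related weighted formulas are proved by decomposition into cones in \cite{aw,ksw}, and Cappell--Maxim--Sch\"urmann--Shaneson \cite{cmss} use equivariant Riemann--Roch.

The nearest precedent for Section \ref{s:proof} is Schenck's proof of Hirzebruch--Riemann--Roch for smooth toric varieties \cite{schenck}. He too moves one facet at a time to cancel a denominator of the Todd series. This leaves a constant undetermined, for which he invokes Ishida's theorem on the Todd genus. Once all polynomial weights are allowed, the corresponding ambiguity is a translation-invariant linear functional on polynomials, and \eqref{eq:diff} forces it to vanish. This is the third case of Lemma \ref{lem:AB}.

\section{Examples}\label{s:examples}

\subsection{}
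We illustrate the three inductions in turn. For Lemma \ref{lem:parts}, take $F=[0,1]$, a weight $\psi=\psi(m)$, a small generic $p\in C_F^\circ$, and $w=(1,0)$. Each endpoint contributes one coset, and
\[
L(q)=\Psi(0)-\Psi(q+1).
\]
This equals $\psi(0)+\dots+\psi(q)$ for $q\ge0$, and $-\sum_{q<m<0}\psi(m)$ for $q<0$.

\subsection{}
Let $E$ be the apex of a square pyramid, as in \cite[\S6]{bgm}. In the proof of Theorem \ref{thm:recip}, both $K=E^*$ and $P'$ are quadrilaterals. For $P'$ we have
\[
H(0,x)=(x-1)^2+4(x-1)+4=(x+1)^2=f_K(x).
\]
Thus $\tilde g_E=1+x$, and \eqref{eq:local} reads
\[
(1+x)+4(x-1)+4(x-1)^2+(x-1)^3=x^3(1+\tfrac1x).
\]

\subsection{}
For Lemma \ref{lem:AB}, take the triangle from \cite[\S6]{bgm} with normals $u_1=(0,1)$, $u_2=(1,0)$, $u_3=(-1,-2)$ and $\lambda=(0,0,2)$. Here $\Gamma=\{0,\frac12(u_2+u_3)\}$. With $k=2h_1+h_2+h_3$, we find $I_1(h)=k^2/4$ and
\[
B_1(h)=\frac{k^2}4+k+\frac78+\frac{(-1)^k}8.
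\]
Hence $\nabla_2\nabla_3B_1=\frac12(1+(-1)^k)$, which detects whether the vertex $(-h_2,\frac12(h_2+h_3))$ is a lattice point. At $h=q\lambda$ we obtain $B_1=(q+1)^2$, the Ehrhart polynomial of the triangle.

\end{document}
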